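# Solutions of the sDiff(2) Toda equation without symmetry, and complete metrics with a single Killing vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give solutions of the sDiff(2) Toda equation, in parametric form in Weierstrass functions, that contain an arbitrary positive measure on a half-line. The zero measure gives the SU(2)-symmetric solution of Olivier and of Finley and McIver. For every measure the associated anti-self-dual vacuum metric is positive definite on the whole parameter domain. When the measure is a sum of $N\le\infty$ unit masses, we prove that the metric extends to a complete manifold. For $N\ge4$ this manifold has exactly one Killing vector, and the Toda potential is invariant under no continuous point symmetry of the equation. For $N=\infty$ it has infinite topological type.

PACS numbers: 04.20.Jb, 02.30.Ik

## I. Introduction

An anti-self-dual vacuum metric$^{1}$ of Riemannian signature is locally hyperkähler. If it has a Killing vector $\partial_\varphi$ that rotates two of its three Kähler forms, it can be written as$^{2}$
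$$
\begin{gathered}
\mathbf g=V(ds^2+4e^\Omega dq\,d\bar q)+V^{-1}\big(d\varphi+\tfrac i2(\Omega_{,q}dq-\Omega_{,\bar q}d\bar q)\big)^2,\\
V=\tfrac12\Omega_{,s},\qquad \Omega_{,q\bar q}+(e^\Omega)_{,ss}=0 .
\end{gathered}\tag{1.1}
$$
The last equation is the sDiff(2) Toda, or Boyer–Finley, equation. Ward$^{3}$ linearized it when there is a second, commuting Killing vector. The metrics are then of Gibbons–Hawking type.

The standard example outside that class is the Atiyah–Hitchin metric.$^{4}$ Its Toda potential was found by Olivier$^{5}$ and by Bakas and Sfetsos.$^{6}$ The latter authors asked which solutions of Eq. (1.1) give complete metrics, and whether this one begins a series with only rotational symmetry. Finley and McIver$^{7}$ extended the potential to the general solution of the Halphen system, hoping that their parametric method would lead to smaller symmetry groups. Many local solutions without symmetry are known, from separation of variables,$^{8}$ and from hodograph methods and Painlevé reductions.$^{9}$ Those constructions do not provide complete vacuum metrics.

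The natural candidates for the series are the gravitational instantons of dihedral type.$^{10}$ Their metrics have been computed by twistor methods and the generalized Legendre transform,$^{11}$ most explicitly by Cherkis and Hitchin$^{12}$ and by Ionaş.$^{13}$ Cherkis and Hitchin deferred the case of collinear singularities, which is the one with a rotational symmetry. Hitchin$^{14}$ later described the minitwistor spaces of the asymptotically locally Euclidean examples by nodal curves, without solving for the potential. Among complete metrics that are not of Gibbons–Hawking type, we know of no Toda potential other than that of Atiyah–Hitchin.

In this paper we construct such a series. Theorem 1 gives a Toda potential for each positive measure on a half-line, subject to a convergence condition, and proves that $V>0$ everywhere. Theorem 2 proves completeness for finitely or infinitely many unit masses. It also shows that with four or more masses there is no second Killing vector.

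For finite $N$ we expect the metrics to be the known ones of type $D_N$, although we neither use nor prove this. What is new for them is the Toda potential and a proof of completeness directly from the formulas. Complete examples of infinite topological type are due to Anderson, Kronheimer and LeBrun, and to Goto,$^{15}$ whose $D_\infty$ spaces are infinite-dimensional quotients. Ours are given by explicit series and include a Taub–NUT parameter.

The local framework is that of the $\mathcal O(4)$ multiplet.$^{11}$ The cubic $\det(A+t)$, and the use of its group law in the constraint, occur in the work of Ionaş.$^{13}$ The determinant that controls nondegeneracy appears in that of Dunajski and Tod.$^{16}$ The matrices $T$ below are modelled on $\mathfrak{su}(2)$ Nahm data.$^{10}$ Our main step is to read the constraint as a problem in electrostatics, after which a convexity argument gives both positivity and completeness.

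## II. The Conducting-Disc Approach

Let $A$ be a real, symmetric, traceless $3\times3$ matrix with eigenvalues $A_1\ge A_2\ge A_3$, and write $S=A+t$. The ellipsoids $\mathbf a^TS^{-1}\mathbf a=1$ are confocal. As $t\downarrow-A_3$ they flatten onto an elliptical disc, which we call *collapsed* if $A_2=A_3$.

Let $-t(\mathbf a)$ be the least eigenvalue of $A-\mathbf a\mathbf a^T$. Then $t(\mathbf a)$ labels the ellipsoid through $\mathbf a$, and equals $-A_3$ on the disc. The potential of a unit charge in equilibrium on the disc is$^{17}$
$$
U(\mathbf a)=\frac12\int_{t(\mathbf a)}^\infty\frac{dt}{\sqrt{\det(A+t)}} .\tag{2.1}
$$
Let $\wp$ be the Weierstrass function with $\wp'^2=4\det(A+\wp)$. We write $\varpi$ for its real period and $\zeta_W,\sigma_W$ for the associated zeta and sigma functions. Then $\wp(U)=t(\mathbf a)$ and $0<U\le\varpi/2$, with equality on the disc.

We also need the continuation of $U$ through the disc. There are matrices $T=(P,Q,\mathbf a)$, with third column $\mathbf a$, such that $TT^T=A+t(\mathbf a)$. Up to rotation of the pair $(P,Q)$ there are two of them, related by $Q\to-Q$. For an uncollapsed disc they coincide exactly when $\mathbf a$ is on the rim. We set
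$$
u=U(\mathbf a)\ \text{ if }\det T\ge0,\qquad u=\varpi-U(\mathbf a)\ \text{ if }\det T<0 .\tag{2.2}
$$
Then $\wp'(u)=-2\det T$, and $u$ is analytic in $T$ while the disc is uncollapsed.

Fix $\epsilon\ge0$ and a positive measure $\rho$ on $\mathbb R^3\setminus\{0\}$. We assume throughout that
$$
\int\frac{d\rho}{1+|\mathbf a|}<\infty,\qquad\text{and}\qquad \int d\rho>2\ \text{ if }\epsilon=0 .\tag{2.3}
$$
Our four-manifold is the hypersurface
$$
f\equiv\epsilon+\int u\,d\rho-\varpi=0 .\tag{2.4}
$$
When $u=U$, Green's reciprocity gives this equation a simple meaning: the disc, held at potential $-\epsilon$ in the field of $\rho$, carries total charge $-2$. The disc thus replaces the negative point charge in Sen's approximate metric.$^{18}$

To define the Kähler forms, we identify $A$ with a quartic,
$$
z(\zeta)=\sum_{i=0}^4z_i\zeta^i=v(\zeta)^TAv(\zeta),\qquad v(\zeta)=\big(1-\zeta^2,\ i(1+\zeta^2),\ 2\zeta\big).
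$$
Complex tangent vectors are then quartics $p,\tilde p$. For any function $f(A)$ put
$$
\Sigma_{v(\zeta)}[f](p,\tilde p)=\frac i8\Big\{df(p)\,\tilde p'(\zeta)-df(\tilde p)\,p'(\zeta)+4\,df\Big(\frac{p(\cdot)\tilde p(\zeta)-\tilde p(\cdot)p(\zeta)}{\cdot-\zeta}\Big)\Big\}.\tag{2.5}
$$
The terms in $\zeta^3$ cancel, so this defines 2-forms $\Sigma_v[f]$ that are linear in $v\in\mathbb C^3$. Appendix I shows that they do not depend on the choice of oriented axes. On a level set of $f$, with $v_0=v(0)$, Eq. (2.5) reads
$$
\Sigma_{v_0}=\Sigma_1+i\Sigma_2=\frac i2\sum_{l=1}^4\frac{\partial f}{\partial z_{l-1}}\,dz_l\wedge dz_0 .\tag{2.6}
$$

Write $df=\operatorname{tr}(G\,dA)$ with $G$ symmetric and traceless. At a given point choose axes in which $G=\operatorname{diag}(g_1,g_2,g_3)$. With $i,j,k$ cyclic, define 1-forms on the level set by $\beta_i=dA_{jk}$ and $g_i\alpha=dA_{jj}-dA_{kk}$. We have
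$$
df=\tfrac14(g_1-g_2)(dz_0+dz_4)+\tfrac14g_3\,dz_2,\qquad dz_1=-d\bar z_3=4(\beta_2+i\beta_1).
$$
Equation (2.6) therefore becomes $(g_2\beta_1+ig_1\beta_2)\wedge(g_3\alpha+2i\beta_3)$. Permuting the axes gives
$$
\Sigma_i=-g_jg_k\,\alpha\wedge\beta_i-2g_i\,\beta_j\wedge\beta_k .
$$
If $\det G<0$, then $\Sigma_i=e^0\wedge e^i+e^j\wedge e^k$, where $e^0=|\tfrac12\det G|^{1/2}\alpha$ and $e^i=|2\det G|^{1/2}\beta_i/g_i$. The metric and its volume form satisfy
$$
\mathbf g=|\det G|\Big(\tfrac12\alpha^2+2\sum_i\frac{\beta_i^2}{g_i^2}\Big),\qquad df\wedge\mathrm{vol}=\text{const}\cdot\det G\;d^5A .\tag{2.7}
$$
Such a metric is hyperkähler if the three forms are closed.$^{19}$ We must therefore prove closure and find the sign of $\det G$.

Closure follows from an explicit primitive. Where the $A_i$ are distinct, write $T=R\operatorname{diag}(\lambda_i)R'^T$ with $R,R'\in SO(3)$, so that $\lambda_i^2=A_i+\wp(u)$. The components $v_i$ of a fixed vector in the frame $R$ obey $dv=\sigma\times v$, where $d\sigma_i=\sigma_j\wedge\sigma_k$. Define $\sigma'$ from $R'$ in the same way.

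**Lemma 1.** *For fixed $\mathbf a$, we have $\Sigma_v[u]=d\Theta_v[u]$ and $\Sigma_v[\varpi]=d\Theta_v[\varpi]$, where*
$$
\begin{aligned}
\Theta_v[u]&=\sum_iv_i(\lambda_i\sigma_i'+h_i\sigma_i),&h_i(u)&=-\zeta_W(u)-\tfrac12uA_i,\\
\Theta_v[\varpi]&=\sum_iv_iH_i\sigma_i,&H_i&=h_i(u)+h_i(\varpi-u)=2h_i(\varpi/2).
\end{aligned}\tag{2.8}
$$

The proof is in Appendix I. By linearity and continuity, the forms $\Sigma_v[f]$ are closed wherever $f$ is analytic. The integral over $\rho$ causes no difficulty, since $U=|\mathbf a|^{-1}+O(|\mathbf a|^{-3})$ locally uniformly in complex $A$.

**Lemma 2.** *On the domain of Section III, and on that of Section IV wherever no charge lies on the rim, $G$ has two positive eigenvalues and one negative one. In the second setting there is a constant $c>0$ such that the middle eigenvalue of $G$ is at least $c(1+|A|)^{-3/2}$, and*
$$
\mathbf g\ge c\,(1+|A|)^{-3/2}\,|dA|^2 .\tag{2.9}
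$$

The proof is in Appendix II.

## III. Matching to the Toda Frame

Now let $\rho$ be carried by the half-axis $\mathbf a=a\mathbf e$, with $a>0$ and $\mathbf e=(0,0,1)$, and take $u=U$. Let $R_\varphi$ be the rotation about $\mathbf e$. We use the coordinates
$$
A=R_\varphi\begin{pmatrix}r&0&x\\0&-r&y\\x&y&w\end{pmatrix}R_\varphi^T-\frac w3,\qquad r>0,\quad y>0 .\tag{3.1}
$$
Put $\tau=\wp(u)-w/3$. Then
$$
\det S=(\tau^2-r^2)\Lambda(\tau),\qquad \Lambda(\tau)=\tau+w-\frac{x^2}{\tau+r}-\frac{y^2}{\tau-r}.\tag{3.2}
$$
On $\tau>r$ the function $\Lambda$ increases from $-\infty$ to $\infty$, and $u(a)$ is determined by $\Lambda(\tau)=a^2$. The disc is uncollapsed and meets the axis only at the origin. Hence $u(a)$ is analytic down to $a=0$, where it equals $\varpi/2$. For a function $\Phi(\tau)$ we write
$$
[\Phi]=\int_0^\varpi\Phi\,du-\int d\rho(a)\int_0^{u(a)}\Phi\,du .\tag{3.3}
$$
The constraint (2.4) is then $[1]=\epsilon$.

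This constraint only fixes the size of the disc. Indeed,
$$
\kappa f(\kappa^2A)=\epsilon\kappa+\int U(\mathbf a/\kappa;A)\,d\rho-\varpi(A).\tag{3.4}
$$
The right side increases strictly with $\kappa$. It tends to $-\varpi$ as $\kappa\to0$, and by Eq. (2.3) it is positive for large $\kappa$. Each ray therefore contains exactly one solution.

We next find the moment map $s$, defined by $\iota_{\partial_\varphi}\Sigma_{\mathbf e}=-ds$. The rotation preserves $\Theta_{\mathbf e}$, so we may take $s=\Theta_{\mathbf e}(\partial_\varphi)$, up to a constant. Now $\sigma'(\partial_\varphi)=0$, $\sigma_i(\partial_\varphi)=-\mathbf e_i$ and $\mathbf e^TA\mathbf e=2w/3$. A unit charge thus contributes $\zeta_W(u)+uw/3$, and
$$
s=-2\zeta_W(\varpi/2)-\tfrac13\epsilon w+\int\big(\zeta_W(u(a))-a\big)\,d\rho(a).\tag{3.5}
$$
We have subtracted the constant $a$ to make the integrand $O(1/a)$.

To find $q$, Eq. (2.6) calls for a function $\chi$ with
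$$
\partial\chi/\partial z_l=\partial u/\partial z_{l-1},\qquad l=1,\dots,4 .\tag{3.6}
$$
Let $\langle\cdot\rangle$ denote the mean over $|\zeta|=1$. Whittaker's formula is $|\mathbf a|^{-1}=\langle2\zeta/(v(\zeta)\cdot\mathbf a)\rangle$ for $\mathbf a\cdot\mathbf e>0$. The equilibrium charge on the disc is the image under $(A-A_3)^{1/2}$ of the uniform measure on the unit sphere.$^{17}$ For distant $\mathbf a$ near the axis, these two facts give
$$
U(\mathbf a)=\Big\langle\sum_{m\ge0}\frac{2\zeta\,z(\zeta)^m}{(2m+1)\,(v(\zeta)\cdot\mathbf a)^{2m+1}}\Big\rangle .
$$
Define $\chi$ by inserting a factor $\zeta^{-1}$ in this mean. It satisfies Eq. (3.6) and vanishes at infinity.

Since $\bar v_0\cdot v(\zeta)=\zeta^{-1}\mathbf e\cdot v(\zeta)$, we also have $\mathbf e\cdot\nabla\chi=\bar v_0\cdot\nabla U$. On the axis, $\nabla U$ is parallel to the normal of the ellipsoid,
$$
S^{-1}\mathbf e\ \propto\ R_\varphi\Big(-\frac{x}{\tau+r},\,-\frac{y}{\tau-r},\,1\Big).
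$$
It follows that
$$
\chi=-e^{-i\varphi}\int_0^{u(a)}\Big(\frac x{\tau+r}-\frac{iy}{\tau-r}\Big)du .
$$
By analytic continuation in $a$, this function satisfies Eq. (3.6) for all $a\ge0$. The value $a=0$ takes care of $\varpi=2u(0)$. Since $z_0=2re^{2i\varphi}$, Eq. (2.6) becomes
$$
\Sigma_{v_0}=2\,dq\wedge d\big(\sqrt r\,e^{i\varphi}\big),\qquad q=\sqrt r\,\Big[\frac y{\tau-r}+\frac{ix}{\tau+r}\Big].\tag{3.7}
$$

Set $\Omega=\log r$. By Lemma 2 and Eq. (3.7), $q$ and $\Omega/2+i\varphi$ are local holomorphic coordinates for the Kähler form $\Sigma_{\mathbf e}$. Locally $\Sigma_{\mathbf e}=i\partial\bar\partial\mathcal K$ with $\mathcal K=\mathcal K(\Omega,q,\bar q)$, where $\mathcal K_{,\Omega}=s$ and $\mathcal K_{,\Omega\Omega}>0$. The relation $2\Sigma_{\mathbf e}\wedge\Sigma_{\mathbf e}=\Sigma_{v_0}\wedge\bar\Sigma_{v_0}$ reads
$$
\mathcal K_{,\Omega\Omega}\mathcal K_{,q\bar q}-|\mathcal K_{,\Omega q}|^2=e^\Omega .
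$$
The Legendre transform $\mathcal J(s,q,\bar q)=\mathcal K-s\Omega$ therefore obeys $\mathcal J_{,s}=-\Omega$ and $\mathcal J_{,q\bar q}=(e^\Omega)_{,s}$. One more $s$-derivative gives the Toda equation. We have proved the following.

**Theorem 1.** *Let $\epsilon\ge0$ and let $\rho$ be a positive measure on $(0,\infty)$ satisfying Eq. (2.3). Every ray in the region $r>0$, $y>0$ of $(r,x,y,w)$-space meets the hypersurface $[1]=\epsilon$ exactly once. At every point of this hypersurface, the functions $s,q,\bar q$ of Eqs. (3.5) and (3.7) are local coordinates. In these coordinates $\Omega=\log r$ solves the sDiff(2) Toda equation, with $\Omega_{,s}>0$.*

For $\rho=0$ the constraint is $\epsilon\sqrt{A_1-A_3}=2K(k)$, where $k^2=(A_1-A_2)/(A_1-A_3)$. The Bianchi IX coefficients of Ref. 7 are $F^2w_i=H_j+H_k-H_i$, which gives
$$
F^2w_3=-4KE/\epsilon,\qquad F^2(w_1-w_3)=4K^2/\epsilon,\qquad F^2(w_1-w_2)=4k^2K^2/\epsilon .
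$$
This is their Atiyah–Hitchin case, with $F^2=2\pi/\epsilon$. Our identities are linear and continue analytically to the other period of $\wp$. Replacing $K$ by $K'+d_0K$ in the constraint, and using Legendre's relation, gives the rest of their family.

## IV. Passing to Complete Metrics

Let $\rho$ now consist of unit charges at $N\le\infty$ points $\mathbf a_j\neq0$, with $\mathbf a_i\ne\pm\mathbf a_j$ for $i\ne j$. Equation (2.3) requires $\sum|\mathbf a_j|^{-1}<\infty$, and $N\ge3$ if $\epsilon=0$.

Let $M^\circ$ be the set of matrices $A$, each with a choice of the classes $T_j$, that satisfy $\epsilon+\sum u_j=\varpi$. At most one $u_i$ can be $\ge\varpi/2$. If $\det T_i<0$, the constraint reads
$$
\epsilon+\sum_{j\ne i}U(\mathbf a_j)=U(\mathbf a_i).\tag{4.1}
$$
This makes sense for a collapsed disc that contains no charge, and we include such solutions in $M^\circ$.

**Theorem 2.**

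(a) *The metric (2.7) extends to a smooth, complete hyperkähler manifold $M$ in which $M^\circ$ is open and dense.*

(b) *Let $\mathbf a_j=a_j\mathbf e$ with $0<a_1<a_2<\cdots$. Then $M$ is connected and has a dense open subset $M_+\cup M_-$. On $M_+$ the Toda potential is that of Theorem 1. On $M_-$ it is given by the same formulas with $u(a_1)$ replaced by $\varpi-u(a_1)$. For $2\le j<N$ there is a holomorphic sphere $Z_j$ of area $2\pi(a_{j+1}-a_j)$, and these spheres are independent in homology.*

(c) *If in addition $4\le N\le\infty$, every local homothetic vector field is a constant multiple of $\partial_\varphi$. The Toda potential is invariant under no one-parameter group of point symmetries of the equation.*

**Proof of (a).** Where no charge is on the rim, Lemmas 1 and 2 show that $M^\circ$ is a regular hypersurface with a hyperkähler metric. Appendix III shows that the structure is also regular at the rim. It shows further that every sequence in $M^\circ$ with $A$ bounded has a subsequence that converges either in $M^\circ$ or in an explicit hyperkähler chart. These charts add only sets of codimension two, which do not alter local distances. They are therefore charts for the metric completion $M$ of $M^\circ$. By Eq. (2.9), $A$ is bounded along every curve of finite length, so the completion has no other points.

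**Proof of (b).** Since $U$ decreases along the axis, Eq. (4.1) forces $i=1$. Let $M_\pm$ be the part of $M^\circ$ covered by Eq. (3.1) on which $\pm\det T_1>0$. The formulas of Section III apply on $M_-$ by linearity.

The coordinates (3.1) omit the set $r=0$, of codimension two, and the hypersurface $y=0$. A conormal to the latter has only $(1,2)$ and $(2,3)$ entries in the rotated axes, so its determinant is zero. Since $\det G\ne0$, the hypersurface $f=0$ is transverse to $y=0$. Thus $M_+\cup M_-$ is dense.

The set $M_+$ is connected by Theorem 1. For $M_-$ we use the rays $T_1=(\kappa P,\kappa Q,\mathbf a_1)$, with $\det T_1<0$.

- As $\kappa\to0$, the disc shrinks to the segment between $\pm\mathbf a_1$, and $f\to-\infty$.
- As $\kappa\to\infty$, all the $\kappa U(\mathbf a_j)$ tend to the same positive limit, so $f$ becomes positive.
- At a zero of $f$ we have $\partial_\kappa f=2\kappa(P^TGP+Q^TGQ)>0$, because $P,Q$ span the plane $\Pi$ of Appendix II.

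Each ray thus contains exactly one solution, and $M_-$ is connected.

To join the two pieces, take a thin disc whose major axis lies along $\mathbf e$ and which has $\mathbf a_1$ in its interior but contains no other charge. For it $f<0$. Enlarging it as in Eq. (3.4) gives a solution with $\mathbf a_1$ inside the disc. By the transversality above, $\det T_1$ takes both signs on $M$ near this solution. Hence $M$ is connected.

The spheres $Z_j$ are found in Appendix III. Each has self-intersection $-2$ by adjunction, and consecutive ones meet once, transversally. Their intersection matrix is negative definite, so they are independent.

**Proof of (c).** The universal cover $\widetilde M$ contains a lift $Z$ of $Z_2$, so it is not flat. Being Ricci-flat and four-dimensional, it is then irreducible. On a complete, simply connected, irreducible analytic manifold, local homothetic fields extend globally and are Killing.$^{20}$

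Let $\mathcal G$ be the identity component of the isometry group of $\widetilde M$. An element of $\mathcal G$ takes $Z$ to a homologous surface of equal area. That surface is holomorphic by Wirtinger's inequality, and it equals $Z$ because $Z\cdot Z<0$. So $\mathcal G$ is compact and preserves $\Sigma_{\mathbf e}$. The elements that fix $Z$ pointwise act faithfully on a normal plane. They therefore form the circle generated by $\partial_\varphi$, which fixes $Z$ by Appendix III. This circle is normal in $\mathcal G$, and hence central.

Suppose that $\dim\mathcal G>1$. Then $\mathcal G$ contains a 2-torus, and so a circle that preserves all three Kähler forms. Its action is tri-Hamiltonian, since $\widetilde M$ is simply connected. We now use the theorem of Bielawski and Swann:$^{21}$ a complete, connected hyperkähler four-manifold with an effective tri-Hamiltonian circle action is a Gibbons–Hawking space, with potential $c+\frac12\sum|\mathbf x-\mathbf p_l|^{-1}$ and finitely or infinitely many centres.

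The central field $\partial_\varphi$ descends to a rotation of $\mathbb R^3$ about an axis containing all the $\mathbf p_l$. At a centre the Gibbons–Hawking circle has weights $(1,-1)$. There $\partial_\varphi$ has weights $(n,1-n)$, because it rotates $\Sigma_{v_0}$ with weight one. Comparison along the sphere joining adjacent centres shows that $n$ increases by one from each centre to the next. Hence at most two fixed points of $\partial_\varphi$ have weights of absolute values $\{1,2\}$.

However, $M$ has three such points:

1. the solution with all $\det T_j>0$ whose disc is a circle perpendicular to $\mathbf e$, which exists by Eq. (3.4);
2. the solution on the ray with $\det T_1<0$ for which $P,Q,\mathbf e$ are orthogonal and $|P|=|Q|$;
3. the end of $Z_3$ at $a_4$, by Eq. (A3.6).

At the first two points the tangent space is the invariant hyperplane in the space of matrices $A$, on which the weights are $1$ and $2$. This contradiction shows that $\dim\mathcal G=1$.

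Finally, the point symmetries of the Toda equation are generated by the conformal maps of $q$ and the translations and dilations of $s$.$^{8}$ By Eq. (1.1), a generator that left $\Omega$ invariant would lift to a homothetic field independent of $\partial_\varphi$. ∎

## V. Conclusions

We collect the solution in a form that can be used without the geometry. Given $(r,x,y,w)$ with $r,y>0$, let $\tau=\wp(u)-w/3$ satisfy
$$
\tfrac14\tau'^2=(\tau^2-r^2)(\tau+w)-x^2(\tau-r)-y^2(\tau+r),
$$
with real period $\varpi$. Let $u(a)\in(0,\varpi/2)$ be the point at which the right side equals $a^2(\tau^2-r^2)$. Define $p_\pm$ by
$$
\wp(p_\pm)=\tfrac13w\pm r,\qquad \wp'(p_+)=2iy\sqrt{2r},\qquad \wp'(p_-)=2x\sqrt{2r}.
$$
The standard integral of the third kind$^{17}$ evaluates Eq. (3.7) in terms of
$$
\mathbf N(u)=\frac i{2\sqrt2}\Big\{\log\frac{\sigma_W(p_--u)\,\sigma_W(p_++u)}{\sigma_W(p_-+u)\,\sigma_W(p_+-u)}+2u\big(\zeta_W(p_-)-\zeta_W(p_+)\big)\Big\},
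$$
where the logarithm is continued from $\mathbf N(0)=0$. The solution is
$$
\begin{aligned}
e^\Omega&=r,& s&=-2\zeta_W(\varpi/2)-\tfrac13\epsilon w+\int\big(\zeta_W(u(a))-a\big)d\rho(a),\\
\epsilon&=\varpi-\int u(a)\,d\rho(a),\quad& q&=\mathbf N(\varpi)-\int\mathbf N(u(a))\,d\rho(a).
\end{aligned}\tag{5.1}
$$
Like the SU(2)-symmetric solution, it is parametric. The one extra implicit step is the equation containing $\epsilon$, which is monotone along rays.

For $\rho=\sum\delta_{a_j}$, Eqs. (5.1) give a series of complete, purely rotational metrics, beginning with that of Atiyah and Hitchin, of the kind sought in Ref. 6. We have not classified all complete solutions; the instantons of types $E_6$, $E_7$ and $E_8$, for example, are not treated here. Nor do we claim completeness for measures other than sums of unit masses.

## Appendix I: Calculations for the Kähler forms

For a null vector $v$ put $z=v^TAv$, and let $\equiv$ mean equality modulo $dz$. Since $v\cdot(dA\,v)\equiv0$, there is a 1-form $\gamma_v$ with $v\times(dA\,v)\equiv2\gamma_vv$. The curve $v(\zeta)$ has $v\times v'=2iv$ and $v'\cdot v'=4$, so $\gamma_{v(\zeta)}\equiv\frac i8dz'(\zeta)$. In particular $\gamma_v$ is closed modulo $dz$. Equation (2.5) then gives
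$$
\Sigma_v[f]\equiv df\wedge\gamma_v\qquad\text{for every null }v.\tag{A1.1}
$$

This rotation-invariant property characterizes $\Sigma_v[f]$ among families linear in $v$. To see this, let $\delta_\zeta$ be the difference of two such families, and let $p(X)$ be a cubic. The quantity $\delta_\zeta(p,Xp)$ is quadratic in $\zeta$ and vanishes at the three roots of $p$, so it is zero. Polarizing gives $\delta_\zeta(X^i,X^{j+1})=\delta_\zeta(X^{i+1},X^j)$. Thus $\delta_\zeta(X^i,X^j)$ depends only on $i+j$. Since it is antisymmetric, it vanishes.

To prove Lemma 1 it now suffices to check Eq. (A1.1) for $d\Theta_v$. We may work at generic points.

Let $\mu_i=\lambda_iv_i$, and let $n$ denote the components of $(0,0,1)$ in the frame $R'$. Then $\mu\cdot\mu=z$, while $\mu\cdot n=v\cdot\mathbf a$ is constant. Modulo $dz$, the vector $D\mu=d\mu-\sigma'\times\mu$ is therefore orthogonal to both $\mu$ and $n$. It has only one independent component, and so
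$$
0\equiv\tfrac12\mu\cdot(D\mu\times D\mu)\equiv z\Big(\frac{d\mu_1\wedge d\mu_2}{\mu_3}+d(\mu\cdot\sigma')\Big).
$$
Hence $d\Theta_v[u]\equiv\Psi$, where
$$
\Psi=-\frac{d\mu_1\wedge d\mu_2}{\mu_3}+d\sum_ih_iv_i\sigma_i .
$$

Regard $A$ and $u$ as independent in $\Psi$. We have $\partial_u\lambda_i=-\lambda_j\lambda_k$ and $\partial_uh_i=\wp-A_i/2$, so
$$
\iota_{\partial_u}\Psi=\frac{v_1\lambda_2\,d\mu_2-v_2\lambda_1\,d\mu_1}{v_3}+\sum_i\big(\wp-\tfrac12A_i\big)v_i\sigma_i .
$$
Substitute $\lambda_i^2=A_i+\wp$ and $dv=\sigma\times v$. The terms in $\wp$ cancel, because $v\times dv=-(v\cdot\sigma)v$. Using $\sum A_i=\sum v_i^2=0$, we obtain
$$
2v_3\,\iota_{\partial_u}\Psi=v_1v_2\,d(A_2-A_1)+v_1v_3b_1-v_2v_3b_2+(v_1^2-v_2^2)b_3 .
$$
Here $b_i=(A_k-A_j)\sigma_i$ are the off-diagonal entries of $dA$ in the frame $R$. The right side is $(v\times dA\,v)_3$, so $\iota_{\partial_u}\Psi\equiv\gamma_v$.

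On a complexified level set of $z$, the form $\Psi-du\wedge\gamma_v$ is thus closed and annihilated by $\partial_u$. It is therefore independent of $u$. It is also odd under $u\to-u$, since the $\lambda_i$ and $h_i$ are odd. Hence it vanishes, which proves the assertion for $u$.

Finally, add the identities at $u$ and at $\varpi-u$. At these two points $\lambda_1,\lambda_2$ agree and $\lambda_3$ changes sign. The first terms of $\Psi$ cancel, and we obtain the assertion for $\varpi$.

## Appendix II: The estimate for the gradient

Let $\mathbf a$ be off the disc, and let $\nu$ be the unit normal to the ellipsoid through it. Differentiating $\mathbf a^TS^{-1}\mathbf a=1$ gives $dt=-\nu^TdA\,\nu$. The gradient of $U$ with respect to $A$ is therefore
$$
\frac{\nu\nu^T}{2\sqrt{\det S}}-D(U),\qquad D(u)=\frac12\int_0^u\big(A+\wp(u')\big)^{-1}du' .
$$
Because $\wp$ decreases on $(0,\varpi/2)$, each eigenvalue of $D(u)$ is strictly convex there. We write sums over the charges; for a general measure they are integrals. There are two cases.

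- If every $u_j\le\varpi/2$, put $u_*=\varpi/2$ and let $\Pi$ be the plane of the disc. Variations of $A$ supported in $\Pi$ do not move the lower limit of the integral for $\varpi/2$. The gradient of $\varpi/2$ thus restricts to $-D(u_*)$ on $\Pi$. The same holds for the $u_j$ of a charge inside the disc. The constraint is $\epsilon+\sum u_j=2u_*$.
- If $u_i>\varpi/2$, put $u_*=U(\mathbf a_i)$ and $\Pi=\nu_i^\perp$. This is the plane spanned by the first two columns of $T_i$. We omit $i$ from the sums, so that the constraint is $\epsilon+\sum u_j=u_*$.

In both cases, dropping the nonnegative terms in $\nu_j\nu_j^T$ gives the following inequality of quadratic forms on $\Pi$:
$$
G\ \ge\ \frac\epsilon{u_*}D(u_*)+\sum_j\Big(\frac{u_j}{u_*}D(u_*)-D(u_j)\Big).\tag{A2.1}
$$
By convexity every term is nonnegative, and by Eq. (2.3) the total is positive definite. So $G$ has two positive eigenvalues. The third is negative because $G$ is traceless.

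For the quantitative statement, put $\ell=\frac12(1+A_1-A_3)^{-1/2}$. By Eq. (2.1), $u^{-2}$ lies between the extreme eigenvalues of $A+\wp(u)$. For $u\le\ell$ this gives $\frac25u^2\le D'(u)\le\frac23u^2$, and hence
$$
D(u)/u\ge\tfrac2{15}u^2,\qquad J(u)\equiv uD'(u)-D(u)\ge\tfrac8{45}u^3 .
$$
Both left sides increase throughout $(0,\varpi/2)$.

If $\epsilon>0$, then $u_*\ge\epsilon/2$, and the first term of Eq. (A2.1) is at least $c\ell^2$.

If $\epsilon=0$, one of the first three charges occurs in the sum with $u_j\le\frac23u_*$. The least eigenvalue of $A+t(\mathbf a_j)$ is at most $|\mathbf a_j|^2$, so $u_j\ge(|\mathbf a_j|^2+A_1-A_3)^{-1/2}\ge c\ell$. Its term in Eq. (A2.1) is
$$
u_j\int_{u_j}^{u_*}\frac{J(u)}{u^2}\,du\ \ge\ \tfrac13J(u_j)\ \ge\ c\ell^3 .
$$

In either case the positive eigenvalues $g_1\ge g_2$ are at least $c\ell^3$. Since $|g_3|=g_1+g_2$, we have
$$
|\det G|\ge\tfrac12g_2\,g_3^2 .\tag{A2.2}
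$$
Inserting this in Eq. (2.7) gives Eq. (2.9).

## Appendix III: Regularity at the rim and at collapsed discs

**A charge on the rim.** No other charge can then lie on the disc. Near such a point we normalize $T=(P,Q,\mathbf a)$ by $P\perp Q$, with $Q\in P^\perp\cong\mathbb C$ small. The rim is $Q=0$. The traceless part of $QQ^T$ on $P^\perp$ is represented by $Q^2/2$, so the map $(P,Q)\mapsto A$ has Jacobian $|Q|^2$ times a nonzero factor. Also, $u-\varpi/2$ is a nonzero multiple of $\det T=Q\cdot(\mathbf a\times P)$. Thus $\partial f/\partial Q\ne0$. It follows that $f=0$ is smooth and that $|G|\ge c/|Q|$.

In these coordinates $|Q|^2\Sigma_v$ is analytic. By Lemma 1, $\Sigma_v$ itself is analytic near each point of $Q=0$ at which the $A_i$ are distinct. Such points are dense in $Q=0$, so the divisibility by $|Q|^2$ holds all along the rim. Equations (2.7) and (A2.2) bound the volume form below by a multiple of $|G|^2|Q|^2\ge c^2$. The structure is therefore regular.

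**Bounded sequences.** Take a sequence in $M^\circ$ with $A\to A_\infty$. Since $U(\mathbf a_i)\to0$ uniformly as $i\to\infty$, only finitely many $i$ can occur in Eq. (4.1). Suppose first that the limiting disc is uncollapsed, or is collapsed but contains no charge. In the latter case $\varpi\to\infty$, which forces Eq. (4.1). In both cases a subsequence converges in $M^\circ$.

Otherwise the limit is a segment of half-length $L_\infty$ along a unit vector $\mathbf e$. After relabelling the charges and changing their signs, it contains $a_1\mathbf e,\dots,a_m\mathbf e$, with $0<a_1<\dots<a_m\le L_\infty$. For these charges $U\to\infty$, while
$$
\mathcal E(A)=\epsilon+\sum_{j>m}U(\mathbf a_j)
$$
is analytic near $A_\infty$. Equation (4.1) then excludes $\det T_j<0$ for $j>m$. Moreover $m\ge2$, since $m=1$ would give $\mathcal E=\varpi-u_1\ge U(\mathbf a_1)\to\infty$.

**Variables near a segment.** Choose an oriented frame whose first vector is the top eigenvector of $A$, and which depends analytically on that vector alone. It identifies $\mathbb R^3$ with $\mathbb R\oplus\mathbb C$. Write $\mathbf e=(e_1,\vartheta)$ and $A_1=\frac23L^2$. On $\mathbb C$, $A$ acts by $\eta\mapsto-\frac13L^2\eta+2b\bar\eta$. Then $(\vartheta,L,b)$ are coordinates for $A$.

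For $j\le m$, choose an oriented frame that begins with the top right singular vector of $T_j$. In these frames
$$
T_j(n,\eta)=(l_jn,\ \xi_j\eta+\tilde\xi_j\bar\eta),\qquad\xi_j\tilde\xi_j=b .
$$
With $X_j=|\xi_j|^2$ and $\tilde X_j=|\tilde\xi_j|^2$, we have
$$
l_j^2=L^2+X_j+\tilde X_j,\qquad \wp(u_j)=\tfrac13L^2+X_j+\tilde X_j,\qquad\det T_j=l_j(X_j-\tilde X_j).
$$
Along our sequence $X_j,\tilde X_j\to0$. Let $(n_j,\eta_j)\in S^2$ be the components of $(0,0,1)$ in the $j$th right frame. The third column of $T_j$ is $\mathbf a_j$ exactly when
$$
l_jn_j=a_je_1,\qquad \xi_j\eta_j+\tilde\xi_j\bar\eta_j=a_j\vartheta .\tag{A3.1}
$$

Turning the $j$th right frame about its first vector multiplies $(\xi_j,\tilde\xi_j,\eta_j)$ by $(e^{i\delta},e^{-i\delta},e^{-i\delta})$. This freedom is fixed uniquely by requiring
$$
\tilde\xi_j=C\prod_{i\ne j}\xi_i\ \text{ with }C>0,\qquad \eta_j>0\ \text{ for }j<m .\tag{A3.2}
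$$
This is possible when $b\ne0$. It is also possible at points of $M^\circ$ with $b=0$, where exactly one $\xi_j$ vanishes.

**The constraint.** At fixed $A$ the product $B=X\tilde X$ is constant, and
$$
u=\int_X^\infty\frac{dX}{2X\sqrt{L^2+X+B/X}} .
$$
Split the integral at a small fixed value of $X$. Below that value, expand the inverse square root in powers of $X$ and $\tilde X$. The diagonal terms integrate to a logarithm, and the others to a convergent power series. Thus
$$
u=-\kappa_0(L,B)\log X+(\text{analytic in }L,X,\tilde X).
$$
The leading behaviour is $(2L)^{-1}\log(4L^2/X)$. The function $\zeta_W(u)=-\int\wp\,du$ has an expansion of the same form. Exchanging $X$ and $\tilde X$ replaces $u$ by $\varpi-u$.

Since $B=C^2\prod X_j$, the singular logarithms cancel in
$$
\sum_{j\le m}u_j-\varpi\qquad\text{and}\qquad\sum_{j\le m}\zeta_W(u_j)-2\zeta_W(\varpi/2).\tag{A3.3}
$$
Both are therefore analytic functions of $(L,C,X_1,\dots,X_m)$. At $\xi=0$ we find
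$$
f=\mathcal E+L^{-1}\log\big(C(2L)^{m-2}\big).\tag{A3.4}
$$
So $f=0$ determines $C$, which has a positive limit along the sequence. When $m=2$ this limit is less than $1$, because $\mathcal E>0$. A subsequence thus converges to a solution $p$ of Eqs. (A3.1), (A3.2) and $f=0$ at which $\xi=0$.

The implicit function theorem gives coordinates near $p$ in each of two cases.

1. If $a_m<L_\infty$, all the $\eta_j$ are nonzero, and we solve for $C$, $n_j$ and $\xi_j$. For $m\ge3$ the linearization in $\xi$ is diagonal. For $m=2$ its determinant is $\eta_1\eta_2-C^2\bar\eta_1\bar\eta_2\ne0$. The coordinates are $\vartheta$, $L$ and $\psi=\arg\eta_m$.
2. If $a_m=L_\infty$, then $\eta_m=0$ at $p$. We solve the $m$th pair of equations for $L$ and $\vartheta$, and the others as before. The coordinates are $\xi_m$ and $\eta_m$. At $p$ we have $dA=0$, $dn_j=0$ and $d\tilde\xi_m=-c_m\,d\xi_m$, where $c_2=C^2$ and $c_m=0$ for $m\ge3$.

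The points of these charts outside $M^\circ$ are those with $b=\vartheta=0$. They form the surface $\vartheta=0$ in case 1, and lie in $\xi_m\eta_m=0$ in case 2. They therefore have codimension two.

**Smoothness of the forms.** We have $\Sigma_v=\Sigma_v[\mathcal E]+d\Theta_v$, where $\Theta_v=\sum_{j\le m}\Theta_v[u_j]-\Theta_v[\varpi]$. The first term is the pullback of an analytic form in $A$.

The principal frames of Lemma 1 differ from the present ones by turns about the first axis. The angle is $\phi=\frac12\arg b=\frac12\sum\arg\xi_j$ on the left, and $\phi-\arg\xi_j$ on the right. Let $\hat\sigma$ and $\hat\sigma'_j$ be the Maurer–Cartan forms of the present frames. Let $\mathcal H$ be the matrix that is diagonal with $A$ and has eigenvalues $\mathcal H_i=\sum_jh_i(u_j)-H_i$. It is analytic by Eq. (A3.3). With $W=\mathcal H_1+\sum l_j$, we obtain
$$
\Theta_v=\sum_j(T_j^Tv)\cdot\hat\sigma_j'+(\mathcal Hv)\cdot\hat\sigma+v_1\sum_j\big(l_j-\tfrac12W\big)\,d\arg\xi_j .\tag{A3.5}
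$$

Only the last sum could be singular. Using $H_1=h_1(u_j)+h_1(\varpi-u_j)$, we have
$$
W-2l_j=\sum_{i\ne j}\big(l_i+h_1(u_i)\big)-\big(l_j+h_1(\varpi-u_j)\big).
$$
When $B=0$ the elliptic functions degenerate, and $\sqrt{A_1+\wp(u)}=L\coth Lu=-h_1(u)$. Every bracket therefore vanishes when $X_j=0$. Since $W-2l_j$ is analytic in $(L,C,X_1,\dots,X_m)$, it is divisible by $X_j$. The form $X_j\,d\arg\xi_j=\operatorname{Im}(\bar\xi_jd\xi_j)$ is analytic, and hence so is $\Theta_v$.

**Nondegeneracy in case 1.** At $p$, $dA$ has rank three and kernel $\partial_\psi$. On the surface $\vartheta=0$ we have $\xi=0$, and Eq. (A3.5) gives $\Sigma_{\mathbf e}=dL\wedge d\psi$ there. For a hyperkähler metric, $\sum_i\Sigma_i(Y,Y')^2$ is the squared area spanned by $Y$ and $Y'$. By Eq. (2.9) and continuity, at $p$ we have
$$
\sum_i\Sigma_i(Y,Y')^2\ge c\,|dA(Y)\wedge dA(Y')|^2 .
$$
Suppose that the volume form vanished at $p$. The $\Sigma_i$ would then span a totally isotropic subspace of $\Lambda^2\mathbb R^4$. They would thus have either a common 1-form factor or a common kernel vector.

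A common factor would force $dA$ to have rank at most one on a hyperplane, and so rank at most two in all. A common kernel vector would have to lie in $\ker dA$, whereas $\Sigma_{\mathbf e}(\partial_L,\partial_\psi)=1$. Both are impossible.

**Nondegeneracy in case 2.** Take $v=(0,1)\in\mathbb R\oplus\mathbb C$. At $p$ we have $T_j^Tv=0$ and $\hat\sigma=0$. For $j<m$ we may choose the right frame as a function of $n_j$, so that $\hat\sigma_j'=0$ at $p$. The $\mathbb C$-component of $\hat\sigma_m'$ is $i\,d\eta_m$. Hence
$$
\Sigma_v|_p=\operatorname{Re}\big\{(d\xi_m-c_m\,d\bar\xi_m)\wedge i\,d\eta_m\big\}.
$$
This is nondegenerate because $c_m<1$.

**The spheres.** For collinear charges and $2\le j<N$, the surface $\vartheta=0$ of case 1 is a cylinder over $a_j<L<a_{j+1}$. At $L=a_j$ it is capped by the plane $\xi_j=0$ of case 2. At $L=a_{j+1}$ it is capped by the plane $\eta_{j+1}=0$. The result is the sphere $Z_j$, and consecutive spheres meet as the two coordinate planes of one chart.

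By Eq. (A3.5), $\Sigma_v$ vanishes on $Z_j$ for $v\perp\mathbf e$. So $Z_j$ is holomorphic, with area $\int dL\wedge d\psi=2\pi(a_{j+1}-a_j)$.

The rotation $R_\varphi$ multiplies every $\xi_j$ and $\tilde\xi_j$ by $e^{i\varphi}$. Restoring the gauge (A3.2) then gives
$$
\xi_m\mapsto e^{i(3-m)\varphi}\xi_m,\qquad\eta_m\mapsto e^{i(m-2)\varphi}\eta_m .\tag{A3.6}
$$
In particular $Z_2$ is fixed pointwise, and the weights at $L=a_4$ are $(-1,2)$.
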